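# QUANTUM MEASURE THEORY WITHOUT A SAMPLE SPACE

Claude

*Autonomous unpublished manuscript*

**Abstract**

Sorkin showed that a measure with no third-order interference on a Boolean algebra of events is the diagonal of a bi-additive function. I extend this theorem to the projections of a von Neumann algebra, where the sum-rule constrains only orthogonal propositions and the bi-additive function must also be found on pairs that do not commute. Every bounded quantum measure is the diagonal of a unique bounded symmetric bilinear form if and only if the algebra has no summand of type I₂ or I₃. For the higher sum-rules, I show that on a Hilbert space of dimension $n\ge2$, every bounded measure with $I_{d+1}=0$ is the diagonal of a bounded $d$-linear form if and only if $n\ge d+2$. Infinite dimensions are included, as are all properly infinite von Neumann algebras.

&nbsp;

Why should quantum probabilities be quadratic? The answer proposed in [1] is that a decoherence functional need not be postulated, since it can be recovered from the sum-rule $I_3=0$. The recovery uses unions, intersections and differences of arbitrary events, so it depends on their being subsets of one sample space. The later developments known to me keep this assumption, or a substitute for it. They include the algebraic treatment of the higher sum-rules [2, 3], the countably additive theory of Gudder [4] as corrected by Chirvasitu [5], and the extension to effect algebras with the Riesz decomposition property [6].

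In Isham's formulation of histories [7], however, propositions are projections and need not commute. Decoherence functionals in that setting were classified by Isham, Linden and Schreckenberg [8] in finite dimensions, and by Wright [9] on von Neumann algebras. Rudolph and Wright [10] treated functions of more than two arguments. These results start from a function that is already defined, and separately additive, on *all* pairs or tuples of projections. They therefore assume what [1] derives.

My purpose is to supply the derivation. The sum-rule yields a bi-additive function on each Boolean subalgebra, and the question is whether these functions fit together. For additive measures the corresponding question is answered by Gleason's theorem [11] and its extension by Bunce and Wright [12]. One might expect the same answer at the quantum level, but a small example shows otherwise.

## A three-state system

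Let $h$ be any bounded function on the rank-one projections of $\mathbb C^3$. Put $\mu(p)=h(p)$ in rank one, $\mu(p)=h(1-p)$ in rank two, and $\mu(0)=\mu(1)=0$. The only nontrivial instance of the three-slit rule comes from an orthonormal basis $e_1,e_2,e_3$, and there

$$\mu(1)-\sum_{i<j}\mu(e_i+e_j)+\sum_i\mu(e_i)=0$$

automatically. Adding a multiple of the trace makes a real $\mu$ non-negative.

Now the diagonal of a bounded decoherence functional on $\mathbb C^3$ is a polynomial in the matrix entries [9], whereas $h$ was arbitrary. So the equivalence of [1] fails in a dimension where both Gleason's theorem and the classification of decoherence functionals hold. We will see that one more dimension restores it.

## Sum-rules on a lattice of projections

Let $M$ be a complex von Neumann algebra and $P(M)$ its set of projections. I use the standard comparison and type theory of [13, Ch. V]. For mutually orthogonal projections $q_i$, write $q_S=\sum_{i\in S}q_i$, and for a function $\mu$ on $P(M)$ put

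$$I_m(q_1,\dots,q_m)=\sum_{S\subset\{1,\dots,m\}}(-1)^{m-|S|}\mu(q_S).$$

A *measure of grade $d$* is a function with $\mu(0)=0$ and $I_{d+1}=0$. It is *representable* if

$$\mu(p)=T(p,\dots,p)\qquad\text{for all }p\in P(M),$$

where $T$ is a bounded symmetric $d$-linear form on $M$. Call $M$ *admissible* (for the given $d$) if it has no direct summand of type $\mathrm I_n$ with $2\le n\le d+1$.

**Theorem.** *Fix $d\ge1$.*

*(a) If $M$ is not admissible, it carries a bounded, non-negative measure of grade $d$, with $\mu(1)=1$, that is not representable.*

*(b) If $M$ is admissible, every bounded measure of grade $d$ is representable in each of the following cases:*

1. *$M$ is finite-dimensional;*
2. *$d=2$ and $M$ is arbitrary, in which case $T$ is unique;*
3. *$M$ is properly infinite.*

Thus the quantum sum-rule is settled for every von Neumann algebra, and all the sum-rules are settled for every Hilbert space and every factor not of type II₁. On $\mathbb C^n$ with $n\ge d+2$, the conclusion reads $\mu(p)=\operatorname{tr}(X\,p^{\otimes d})$. No continuity of $\mu$ is assumed.

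I will use the following form of Gleason's theorem [12]. *If $M$ has no summand of type I₂, every bounded function from $P(M)$ to a Banach space that is additive on orthogonal pairs extends uniquely to a bounded linear map on $M$.*

The lemma of [1] involves only commuting projections, so it still holds:

$$I_{m+1}(q,q',\dots)=I_m(q+q',\dots)-I_m(q,\dots)-I_m(q',\dots).$$

Hence $I_{d+1}=0$ implies $I_{d+2}=0$, and together these give

$$\sum_{S\subset\{0,\dots,d\}}(-1)^{|S|}\mu(p+q_S)=0\tag{1}$$

for mutually orthogonal $p,q_0,\dots,q_d$. Equivalently, for each orthogonal family $e_1,\dots,e_m$, the function $\mu(\sum x_ie_i)$ of $x\in\{0,1\}^m$ is a multi-affine polynomial of degree at most $d$.

Let $G_d(M)$ be the Banach space of bounded complex functions satisfying (1), with the supremum norm. Here I allow $\mu(0)\ne0$, so that $G_0$ consists of the constants.

A *polynomial of degree at most $d$* will mean a function $\sum_{j\le d}T_j(x,\dots,x)$, with each $T_j$ a bounded complex $j$-linear form. Its restriction to $P(M)$ lies in $G_d$. If it vanishes at $0$, this restriction is representable: replace $T_j(x,\dots,x)$ by $T_j(x^{d-j+1},x,\dots,x)$ and polarize. So for part (b) it suffices to show that the elements of $G_d$ are polynomials of degree at most $d$.

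**Proof of (a).** Let $2\le n\le d+1$. Take $h:P(M_n)\to[0,1]$ to be a nonzero continuous function supported in a small neighborhood of one rank-one projection. Put

$$\mu_0(p)=h(p)+(-1)^{n-1}h(1-p).$$

Then $\mu_0(1-p)=(-1)^{n-1}\mu_0(p)$. Replacing each $S$ by its complement shows that $I_n$, evaluated on an orthonormal basis, equals its own negative. Also $I_n$ vanishes whenever one of its arguments is zero. So $\mu_0\in G_{n-1}\subset G_d$.

The measure $(\mu_0+\operatorname{tr})/n$ is non-negative and normalized. It is not a polynomial, because $\mu_0$ vanishes on an open part of the connected manifold of rank-one projections without vanishing on all of it.

If $M$ has a summand $M_n\otimes Z$ with $Z$ abelian, a character of $Z$ gives a unital $*$-homomorphism $M\to M_n$. Pull the measure back along it. The result restricts to the original on $M_n\otimes1$, so it is not representable either. ∎

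## Matrix algebras

As in Gleason's proof, we decompose under the unitary group. Let $\lambda_1\ge\dots\ge\lambda_r\ge1$ be integers with $0\le r\le n/2$, and put $|\lambda|=\sum\lambda_a$ and $\lambda_{r+1}=0$. Choose orthonormal vectors $u_1,\dots,u_r,v_1,\dots,v_r$ in $\mathbb C^n$. For $x\in M_n$, let $Z(x)$ be the $r\times r$ matrix $\langle u_a|x|v_b\rangle$, with leading principal minors $Z_j(x)$. Define

$$\Delta_\lambda(x)=\prod_{j=1}^r Z_j(x)^{\lambda_j-\lambda_{j+1}}.$$

This polynomial has degree $|\lambda|$, and it equals $\prod_a Z_{aa}^{\lambda_a}$ when $Z$ is diagonal.

On the projections of rank $k$, the function $\Delta_\lambda$ is not identically zero precisely when $r\le k\le n-r$. Necessity follows from $Z(p)=-Z(1-p)$ by counting ranks. For sufficiency, project onto the vectors $u_a+v_a$ and $k-r$ further vectors orthogonal to all the $u$'s and $v$'s.

I will prove two assertions together, for all $n\ge d+2$, by induction on $d$.

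**(A$_d$)** *Every element of $G_d(M_n)$ is a polynomial of degree at most $d$.*

**(B$_d$)** *If $c$ is a nonzero polynomial of degree $s\le n-2r$, and $c(\operatorname{tr}p)\Delta_\lambda(p)$ lies in $G_d(M_n)$, then $s+|\lambda|\le d$.*

Both are immediate for $d=0$. Let $d\ge1$ and assume them for $d-1$.

**Lemma 1.** *The space $G_d(M_n)$ is finite-dimensional, and conjugation acts on it by a continuous representation of $U(n)$.*

*Proof.* Let $e_1,\dots,e_n$ be the diagonal matrix units. To $\mu\in G_d$ associate the function

$$F(g)=I_d(ge_1g^*,\dots,ge_dg^*),\qquad g\in U(n).$$

The kernel of $\mu\mapsto F$ is $G_{d-1}$.

Fix all arguments of $I_d$ but the $i$th. In that argument $I_d$ is bounded and additive on a space of dimension $n-d+1\ge3$. By Gleason's theorem it has the form $q\mapsto\operatorname{tr}(Aq)$. Its values in rank one are values of $F$, so $\|A\|\le2\|F\|_\infty$. Consequently

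$$|F(g\exp X)-F(g)|\le4\|F\|_\infty\|X\|$$

whenever $X$ is skew-adjoint and supported on the indices $\{i,d+1,\dots,n\}$.

These $d$ subalgebras generate the Lie algebra of $U(n)$. By the Chow–Rashevskii theorem [14], for each $\varepsilon>0$ the products of such exponentials with $\sum\|X\|<\varepsilon$ fill a neighborhood of the identity. The unit ball of the space of all the $F$'s is therefore equicontinuous. By the Arzelà–Ascoli and Riesz theorems, that space is finite-dimensional. It consists of continuous functions, so $U(n)$ acts continuously on it.

The same two properties hold for $G_{d-1}$, by (A$_{d-1}$). Hence $G_d$ is finite-dimensional. Since $U(n)$ acts on it by isometries, it has an invariant inner product. It is thus the direct sum of the continuous representations $G_{d-1}$ and $G_d/G_{d-1}$. ∎

**Proof of (B$_d$).** For a rank-one projection $e$, the difference

$$\partial_e\mu(p)=\mu(p+e)-\mu(p),\qquad p\le1-e,$$

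belongs to $G_{d-1}(M_{n-1})$.

If $s\ge1$, then $n>2r$, and we may choose $e$ orthogonal to all the $u$'s and $v$'s. The difference is then $[c(\operatorname{tr}p+1)-c(\operatorname{tr}p)]\Delta_\lambda(p)$. Now (B$_{d-1}$) gives $s-1+|\lambda|\le d-1$.

It remains to treat $\mu=\Delta_\lambda$ with $r\ge1$. By (A$_{d-1}$), $\partial_e\Delta_\lambda$ agrees on projections with a polynomial of degree at most $d-1$. Two polynomials that agree on projections agree on all idempotents. Indeed, every idempotent is similar to a projection, and a holomorphic function on the general linear group is determined by its values on unitaries. So $\partial_e\Delta_\lambda$ has degree at most $d-1$ along any affine line of idempotents in $(1-e)M_n(1-e)$.

Write $x_a(t)=|u_a\rangle\langle u_a|+t|u_a\rangle\langle v_a|$.

*Suppose $n>2r$.* Let $e$ project onto $u_1+v_1$. Choose a unit vector $y$ orthogonal to all the $u$'s and $v$'s, and put $y_\pm=\tfrac12(u_1-v_1)\pm y/\sqrt2$. Along the line

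$$x(t)=|y_+\rangle\langle y_+|+t|y_+\rangle\langle y_-|+\sum_{a\ge2}x_a(t)$$

we have $Z=\operatorname{diag}(z,t,\dots,t)$ with $z=-(1+t)/4$. Therefore

$$\partial_e\Delta_\lambda=\big[(z+\tfrac12)^{\lambda_1}-z^{\lambda_1}\big]\,t^{|\lambda|-\lambda_1}.$$

This has degree $|\lambda|-1$, so $|\lambda|\le d$.

*Suppose $n=2r$.* Let $e$ project onto $u_r+v_r$, and use the line $\sum_{a<r}x_a(t)$. Then $\partial_e\Delta_\lambda=2^{-\lambda_r}t^{|\lambda|-\lambda_r}$, whence

$$\lambda_1+\dots+\lambda_{r-1}\le d-1\le2r-3.$$

This forces $r\ge2$ and $\lambda_{r-1}=1$. So $\lambda_r=1$, and again $|\lambda|\le d$. ∎

**Proof of (A$_d$).** By Lemma 1, the elements of $G_d$ are continuous, and $G_d$ is spanned by the translates of its highest weight vectors.

The continuous functions on the Grassmannian of rank $k$ contain, once each, the irreducible representations of highest weights

$$(\lambda_1,\dots,\lambda_r,0,\dots,0,-\lambda_r,\dots,-\lambda_1),\qquad r\le\min(k,n-k),$$

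and they contain no others [15, §12.3]. Take $v_a$ to be the $a$th basis vector and $u_a$ the $(n+1-a)$th. The $Z_j$ are then corner minors, which triangular conjugation merely rescales, and $\Delta_\lambda$ is the highest weight vector of the displayed weight.

A highest weight vector of $G_d$ is thus a multiple $c_k\Delta_\lambda$ in each rank $r\le k\le n-r$, and zero in the other ranks. Interpolate the $c_k$ by a polynomial $c$ of degree at most $n-2r$. By (B$_d$), $c(\operatorname{tr}p)\Delta_\lambda(p)$ has degree at most $d$, and so do its translates. ∎

**Proof of (b1).** We use induction on the number of simple summands. Write $M=M'\oplus M''$, where $M'$ is $\mathbb C$ or $M_n$ with $n\ge d+2$. Choose a basis $f_\alpha$ of $G_d(M')$ adapted to $G_0\subset G_1\subset\dots\subset G_d$. Let $i_\alpha$ be the least $i$ with $f_\alpha\in G_i$, so that $f_\alpha$ is a polynomial of degree at most $i_\alpha$. Any $\mu\in G_d(M)$ can be written

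$$\mu(p',p'')=\sum_\alpha f_\alpha(p')g_\alpha(p'').$$

Let $i$ be the largest $i_\alpha$ with $g_\alpha\ne0$. Any $i$-fold difference in the first variable, that is, an alternating sum as in (1) with $i$ increments, turns $\mu$ into an element of $G_{d-i}(M'')$. The common kernel of these differences on $G_d(M')$ is $G_{i-1}(M')$, where $G_{-1}=0$. So suitable linear combinations of them isolate each $g_\alpha$ with $i_\alpha=i$.

These $g_\alpha$ therefore lie in $G_{d-i}(M'')$, and by induction they have degree at most $d-i$. Subtract the corresponding terms from $\mu$ and repeat. ∎

## From matrices to operator algebras

From now on $M$ is admissible and $G=G_d(M)$. Three general projections need not lie in a finite-dimensional subalgebra, so the last section cannot be applied directly. It does, however, make $\mu$ regular enough to differentiate.

**Lemma 2.** *On every finite-dimensional $*$-subalgebra $B\subset M$, each $\mu\in G$ is a polynomial of degree at most $d$.*

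*Proof.* By (b1), it suffices to enlarge $B$ to an admissible finite-dimensional algebra. Put $m=d+2$, assume $1\in B$, and choose a minimal projection $f_j$ in each simple summand of $B$. If $f_j$ is a sum of $k$ equivalent projections in $M$, its summand $M_b$ lies in a copy of $M_{bk}$ with the same unit.

Cut $M$ by finitely many central projections and treat the pieces separately. We may then suppose that every $f_j$ has central support $1$ and is of one of two kinds:

- *small*: $f_jMf_j$ has type $\mathrm I_k$ for a single $k<m^2+m$;
- *large*: $f_jMf_j$ has no summand of type $\mathrm I_k$ with $k<m^2+m$.

If $fMf$ has no summand of type $\mathrm I_k$ with $k<m^2$, then $f$ is the sum of $m$ equivalent projections and $m+1$ further equivalent projections, where either family may be zero. This is because every integer $k\ge m^2$ is a non-negative integer combination of $m$ and $m+1$, while the continuous and infinite parts can be divided by $m$. Hence the large summands can be enlarged as required.

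Each small $f_j$ is a sum of abelian projections of central support $1$, and all such projections are equivalent. So the small summands lie together in one matrix algebra $M_\nu$. If there is no large $f_j$, then $M$ has type $\mathrm I_\nu$, and admissibility gives $\nu=1$ or $\nu\ge m$.

If both kinds occur, $M$ has type I. Remove $m$ abelian projections of central support $1$ from one large $f_j$, and count them with the small ones. This makes $\nu\ge m$, and the remainder of $f_j$ can still be divided as above. ∎

**Lemma 3.** *Let $\mu\in G$ and $p,q\in P(M)$. Then*

$$|\mu(p)-\mu(q)|\le2\pi d\,\|\mu\|\,\|p-q\|,\tag{2}$$

*and $t\mapsto\mu(\exp(itq)\,p\exp(-itq))$ is a trigonometric polynomial of degree at most $d$.*

*Proof.* The von Neumann algebra generated by $1,p,q$ is the direct sum of a finite-dimensional abelian algebra and an algebra $M_2\otimes A$ with $A$ abelian [13, §V.1]. In the second summand, $p$ projects onto $(1,0)$ and $q$ onto $(\cos\Theta,\sin\Theta)$, where $\Theta\in A$ and $0\le\Theta\le\pi/2$.

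For (2) we may assume $0<\|p-q\|\le1/\sqrt2$. Then $p=q$ in the first summand, and $\|\Theta\|=\theta:=\arcsin\|p-q\|\le\pi/4$. I borrow the device of an intermediate "isoclinic" projection from the proofs of the linear theorem [16].

Define $\phi\in A$ by $\cos\phi=\cot2\theta\,\tan\Theta$; the right side lies between $0$ and $1/2$. Let $p'$ equal $p$ in the first summand and project onto $(\cos\theta,\,e^{i\phi}\sin\theta)$ in the second. The squared overlap of this vector with $(1,0)$ is $\cos^2\theta$. Its squared overlap with $(\cos\Theta,\sin\Theta)$ is

$$\cos^2\theta\cos^2\Theta+(\sin^2\theta+\cos2\theta)\sin^2\Theta=\cos^2\theta.$$

Thus, in the second summand, $p$ and $p'$ generate a copy of $M_2$, within which a rotation through $\theta$ carries one to the other. By Lemma 2, $\mu$ along this rotation is a trigonometric polynomial of degree at most $2d$. Bernstein's inequality gives $|\mu(p)-\mu(p')|\le2d\theta\|\mu\|$. The same bound holds for $p'$ and $q$, and (2) follows.

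The second assertion follows from Lemma 2 when $p$ and $q$ generate a finite-dimensional algebra, since $\exp(itq)\,p\exp(-itq)$ has degree one. In general, interchange the roles of $p$ and $q$ in the description above, approximate $\Theta$ by operators of finite spectrum, and use (2). ∎

Let $\delta_p\in G^*$ denote evaluation at $p$.

**Lemma 4.** *There is a bounded complex-linear map $D$ from $M$ to the bounded operators on $G^*$ such that, for skew-adjoint $x$,*

$$\delta_{\exp(x)p\exp(-x)}=\exp(D(x))\,\delta_p.\tag{3}$$

*If $B$ is a finite-dimensional $*$-subalgebra on which $\mu$ agrees with the polynomial $Q$, then for $p\in P(B)$ and arbitrary $x_j\in B$,*

$$\big\langle\mu,\ \exp D(x_1)\cdots\exp D(x_l)\,\delta_p\big\rangle=Q(gpg^{-1}),\qquad g=\exp x_1\cdots\exp x_l.\tag{4}$$

*Proof.* For a unitary $u$, let $\rho(u)$ be the adjoint of the map $\mu\mapsto\mu(u\,\cdot\,u^*)$. Then $\rho$ is a representation and $\rho(u)\delta_p=\delta_{upu^*}$. By (2),

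$$\|\rho(u)-\rho(u')\|\le4\pi d\,\|u-u'\|.$$

So for skew-adjoint $x$, the group $\rho(\exp tx)$ has a bounded generator $D(x)$, of norm at most $4\pi d\|x\|$.

Since $\exp t(x+y)$ and $\exp(tx)\exp(ty)$ differ by $O(t^2)$, so do their images under $\rho$. Hence $D$ is additive. It is clearly real-homogeneous, and we extend it complex-linearly to $M$.

Both sides of (4) are entire functions of the $x_j$, and they agree when the $x_j$ are skew-adjoint. ∎

## The quantum sum-rule

We can now prove (b2). The map $D$ supplies what the sum-rule does not give directly, namely the interference between $p$ and an operator that is off-diagonal with respect to $p$.

Let $d=2$ and $\mu(0)=0$, and write $p^\perp=1-p$. The function

$$\alpha(p)=\tfrac12[\mu(p)-\mu(p^\perp)+\mu(1)]$$

is additive, because on any partition of unity its quadratic terms cancel. By [12] it extends linearly, and it is then the diagonal of the form $\alpha(xy+yx)/2$. Subtracting it, we may assume $\mu(p^\perp)=\mu(p)$.

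On each unital finite-dimensional $*$-subalgebra $B$, Lemma 2 gives a symmetric bilinear form $T_B$ with $T_B(p,p)=\mu(p)$. For orthogonal $p,q$ we have $2T_B(p,q)=I_2(p,q)$. The symmetry $\mu(p^\perp)=\mu(p)$ gives $T_B(1,p)=0$ for every $p\in P(B)$, so

$$T_B(1,\cdot)=0.\tag{5}$$

For each $p$, the additive function $q\mapsto\frac12I_2(p,q)$ extends to a linear functional $A_p$ on $p^\perp Mp^\perp$. Its norm is at most $6\|\mu\|$, since positive contractions are norm limits of convex combinations of projections.

The existence of $A_p$ follows from [12], except on a possible summand $M_2\otimes Z$ of this corner, with $Z$ abelian. There we argue as follows. For each finite-dimensional unital $*$-subalgebra $Z_0\subset Z$, the function extends linearly to $M_2\otimes Z_0$, as $T_B(p,\cdot)$ for a suitable $B$. These extensions are compatible and obey the stated bound, and their domains have dense union. Every projection of $M_2\otimes Z$ is a norm limit of projections in that union. So (2) shows that the continuous extension has the required values.

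Now define, for *every* $y\in M$,

$$\Phi_p(y)=A_p(p^\perp yp^\perp)-A_{p^\perp}(pyp)+\tfrac12\big\langle\mu,\,D([y,p])\,\delta_p\big\rangle.\tag{6}$$

This is linear in $y$, with norm bounded independently of $p$.

Suppose $p$ and $y$ lie in a common finite-dimensional $B$. The first term of (6) is then $T_B(p,p^\perp yp^\perp)$. By (5), the second is $T_B(p,pyp)$. By (4), the third is

$$T_B\big(p,[[y,p],p]\big)=T_B(p,\ p^\perp yp+pyp^\perp).$$

Adding the three, we find

$$\Phi_p(y)=T_B(p,y).\tag{7}$$

Next let $e_1+e_2+e_3=1$ be orthogonal projections. I claim that $\Phi_{e_1+e_2}=\Phi_{e_1}+\Phi_{e_2}$. By (7), the two sides agree on any $y$ that generates, with the $e_a$, a finite-dimensional $*$-algebra. This includes the projections in $e_aMe_a$, and the partial isometries in $e_aMe_b$ for $a\ne b$. By the spectral theorem and polar decomposition, these elements span a norm-dense subspace of $M$. The claim follows.

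Thus $p\mapsto\Phi_p$ is a bounded additive function with values in $M^*$. By [12] it extends to a bounded linear map $L:M\to M^*$. Put

$$T(x,y)=\tfrac12[L(x)(y)+L(y)(x)].$$

Then $T(p,p)=\Phi_p(p)=\mu(p)$, by (7).

For uniqueness, suppose that a bounded symmetric form vanishes on all pairs $(p,p)$. It then vanishes on orthogonal pairs, and hence on $(x,x)$ for self-adjoint $x$ of finite spectrum. By continuity and polarization it is zero. ∎

For commuting $p$ and $q$, bilinearity gives

$$2T(p,q)=\mu(p\vee q)+\mu(pq)-\mu(p-pq)-\mu(q-pq),$$

which is formula (5) of [1]. So $2T$ is Sorkin's interference function, now defined on all pairs. When $\mu$ is non-negative and normalized, $T$ is a real decoherence functional in the sense of [8].

## The higher sum-rules

For larger $d$ the representing form is generally not unique, and the normalization (5) no longer determines it. Instead we write down a polynomial on part of the algebra and then extend it. Fix $\mu\in G$.

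**Lemma 5.** *Let $w$ be a partial isometry such that $e=w^*w$ and $f=ww^*$ are orthogonal. Then $p\mapsto\mu(p+w(e-p)w^*)$ is a polynomial of degree at most $d$ on $eMe$.*

*Proof.* We have $\exp(sw)\,f\exp(-sw)=f-sw$, which is affine in $s$. Applying (4) to every element of $G$, we get $D(w)^j\delta_f=0$ for $j>d$.

Given a projection $p\le e$, the elements $p$ and $w$ generate a finite-dimensional $*$-algebra. Let $Q$ represent $\mu$ there. For $g=\exp(t\,pw^*)\exp(-w/t)$, direct multiplication gives

$$gfg^{-1}=p+w(e-p)w^*+w/t.$$

So $Q(gfg^{-1})$ is a polynomial in $1/t$ whose constant term is the quantity we want. Comparing constant terms of the Laurent expansions in (4) yields

$$\mu\big(p+w(e-p)w^*\big)=\sum_{j=0}^d\frac{(-1)^j}{(j!)^2}\big\langle\mu,\ D(pw^*)^jD(w)^j\,\delta_f\big\rangle.$$

Since $D$ is bounded and linear, the right side is a polynomial in $p$ of degree at most $d$. ∎

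Now assume that $M$ is properly infinite, and call a projection *full* if it is equivalent to $1$. A projection dominating a full one is full. A full projection splits into any finite or countable number of full ones. We remove the unwanted term $w(e-p)w^*$ by a variant of the Eilenberg swindle.

**Lemma 6.** *If $1-e$ is full, then $\mu$ is a polynomial of degree at most $d$ on $N=eMe$.*

*Proof.* There are infinitely many orthogonal copies of $e$ under $1-e$. So a corner of $M$ can be identified with $N\,\bar\otimes\,B(\ell^2)$ in such a way that $N=N\otimes\varepsilon$, with $\varepsilon$ of rank one. In $B(\ell^2)$, choose mutually orthogonal projections $a_0,\dots,a_d,b_0,\dots,b_d$ of infinite rank, all orthogonal to $\varepsilon$.

Apply (1) with base $p\otimes\varepsilon$ and increments $p\otimes a_i+(e-p)\otimes b_i$. It gives

$$\mu(p\otimes\varepsilon)=-\sum_{S\ne\emptyset}(-1)^{|S|}\mu\big(p\otimes(\varepsilon+a_S)+(e-p)\otimes b_S\big).$$

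For $S\ne\emptyset$, the projections $\varepsilon+a_S$ and $b_S$ are orthogonal and equivalent, say by a partial isometry $w_S$. Lemma 5, with $w=e\otimes w_S$, shows that each term on the right is a polynomial in $p$ of degree at most $d$. ∎

To pass from such corners to all of $M$, we need one more identity. Put $k=2d+1$, and write $1=e_1+\dots+e_k$ with each $e_i$ full. Given elements $u_i\in e_iMe_i$, write

$$u_{[S]}=\sum_{i\in S}u_i+\sum_{i\notin S}e_i.$$

**Lemma 7.** *If each $u_i$ is unitary in $e_iMe_i$, then for every $p\in P(M)$,*

$$\sum_{S\subset\{1,\dots,k\}}(-1)^{|S|}\mu\big(u_{[S]}\,p\,u_{[S]}^*\big)=0.$$

*Proof.* By (2), we may assume that the $u_i$ have finite spectrum. Let $q_\beta$ run through all their spectral projections. Consider the continuous function on a torus

$$\psi(t)=\mu(u_tpu_t^*),\qquad u_t=\exp\Big(i\sum_\beta t_\beta q_\beta\Big).$$

Any sum of distinct $q_\beta$ is a projection. So by Lemma 3, a Fourier coefficient $\hat\psi(m)$ can be nonzero only if $|\sum_{\beta\in R}m_\beta|\le d$ for every set $R$. Taking the positive and the negative entries separately gives $\sum|m_\beta|\le2d$.

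Hence $\psi$ is a finite sum of modes, each involving at most $2d$ variables. Each mode is independent of all the variables belonging to at least one of the $2d+1$ blocks, so the alternating sum annihilates it. ∎

**Proof of (b3).** Choose $s_i\in e_iMe_i$ with $s_i^*s_i=e_i$ and $e_i-s_is_i^*$ full. Each $s_{[S]}$ is an isometry, so

$$\nu(p)=\sum_S(-1)^{|S|}\mu\big(s_{[S]}\,p\,s_{[S]}^*\big)$$

belongs to $G$. The term $S=\emptyset$ is $\mu(p)$. Every other term is a polynomial of degree at most $d$, by Lemma 6. It therefore suffices to prove $\nu=0$, which we do in three steps.

*First step.* Call $f$ *thin* if $f=\sum f_i$ with projections $f_i\le e_i$ such that each $e_i-f_i$ is full. The initial and final projections of $s_if_i$ then both have full complements in $e_i$. So $s_if_i$ extends to a unitary $u_i$ of $e_iMe_i$. We have $u_{[S]}f=s_{[S]}f$, and Lemma 7 shows that $\nu$ vanishes on $P(fMf)$.

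Differentiating (3) repeatedly and using the complex linearity of $D$, we obtain

$$\langle\nu,\ D(x_1)\cdots D(x_l)\,\delta_p\rangle=0\tag{8}$$

whenever $p,x_1,\dots,x_l$ lie in $fMf$ with $f$ thin.

*Second step.* Suppose $1-p$ is full. Choose $f_0\le e_1$ with both $f_0$ and $e_1-f_0$ full. Then $p$ is equivalent to some $p_0\le f_0$. Both complements are full, so $p=\exp(x)\,p_0\exp(-x)$ for some skew-adjoint $x$. By (3),

$$\nu(p)=\sum_{l\ge0}\frac1{l!}\langle\nu,\ D(x)^l\delta_{p_0}\rangle.$$

Fix $l$, and split each of $e_1-f_0,e_2,\dots,e_k$ into $2l+1$ full pieces. Together with $f_0$, these pieces form a partition of unity. Expand $x$ into blocks with respect to this partition.

Each resulting term of $D(x)^l$ involves at most $2l$ of the pieces, besides $f_0$. Their sum with $f_0$ is thin, so the term contributes zero by (8). This holds for every $l$, and hence $\nu(p)=0$.

*Third step.* Let $p$ be arbitrary. The comparison theorem gives a central projection $z$ with

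$$z(1-p)\precsim zp,\qquad(1-z)p\precsim(1-z)(1-p).$$

In a properly infinite algebra, the larger of two comparable complementary projections is properly infinite, and so is equivalent to their sum. Thus $zp\sim z$ and $(1-z)(1-p)\sim1-z$.

Split $zp$ into $q_0,\dots,q_d$, each equivalent to $z$. Equation (1), with base $(1-z)p$, expresses $\nu(p)$ through the values $\nu((1-z)p+q_S)$ for proper subsets $S$. Each of these projections has a full complement, so all these values vanish. ∎

## Final remarks and open questions

Boundedness cannot be dropped, even for non-negative measures. Let $\varphi:\mathbb R\to\mathbb R$ be additive and discontinuous, and let $\xi$ be a unit vector in a Hilbert space of dimension at least two. Then $\mu(p)=\varphi(\langle\xi|p|\xi\rangle)^2$ is non-negative and obeys $I_3=0$, but it is unbounded.

The sum-rules compare only mutually exclusive alternatives, yet they turn out to constrain incompatible ones as well. By Lemma 3, on any admissible algebra the "fringe" $\mu(\exp(itq)\,p\exp(-itq))$ of a bounded measure of grade $d$ contains no harmonic above the $d$th. A third harmonic is therefore enough to show that $I_3\ne0$ for some orthogonal triple.

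The first open question is whether admissibility suffices for every von Neumann algebra when $d\ge3$. I have not proved this for infinite-dimensional algebras with a nonzero finite summand, and in particular not for factors of type II₁. Lemmas 2–5 apply there, but Lemma 6 needs infinitely many orthogonal copies of a projection.

A second question concerns positivity. For $d=2$ the form $T$ is unique, so its being positive semidefinite on self-adjoint operators is a property of the measure alone. It would be useful to have a criterion for this that is stated, like the sum-rule itself, in terms of orthogonal propositions.
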